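# Algebraic entropy by counting fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truong proved that an endomorphism $f$ of a smooth projective variety has the same spectral radius on $\ell$-adic cohomology as on cycles modulo numerical equivalence. The known proofs combine Deligne's theorem on the eigenvalues of the Frobenius $F$ with an estimate for cycles that may meet in excess dimension. We show that the second ingredient is unnecessary: it suffices to bound the number of fixed points of $F^m\circ f^n$ by Bézout's theorem. We also give a short proof of Truong's conditional extension to correspondences.

## 1. Introduction

### 1.1. The theorem

Let $X\subset\mathbb P^e$ be a smooth irreducible projective variety of dimension $d\ge1$ over an algebraically closed field $K$. Fix a prime $\ell\ne\operatorname{char}K$ and an embedding $\mathbb Q_\ell\hookrightarrow\mathbb C$, and trivialize Tate twists. Put
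$$H^i(X)=H^i_{\text{ét}}(X,\mathbb Q_\ell)\otimes_{\mathbb Q_\ell}\mathbb C,\qquad H(X)=\bigoplus_i H^i(X).$$
Let $N(X)=\bigoplus_k N^k(X)$ be the finite-dimensional space of real cycles modulo numerical equivalence, graded by codimension. Fix norms on these spaces.

A $d$-cycle $\Gamma$ on $X\times X$ acts on both spaces by $\Gamma^*u=\mathrm{pr}_{1*}(\Gamma\cdot \mathrm{pr}_2^*u)$. A *dominant correspondence* $f$ is given by a nonzero effective $d$-cycle $\Gamma_f$ whose components dominate both factors. Such correspondences are composed over the generic point, like rational maps (see §4.3). For a morphism or a dominant correspondence $f$, set
$$\chi_i(f)=\limsup_n\|(f^n)^*|_{H^i(X)}\|^{1/n},\qquad \lambda_k(f)=\limsup_n\|(f^n)^*|_{N^k(X)}\|^{1/n}.$$
Put $\chi(f)=\max_i\chi_i(f)$ and $\lambda(f)=\max_k\lambda_k(f)$. For a morphism, these are the spectral radii of $f^*$ on $H(X)$ and $N(X)$.

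We prove both parts of Truong's main theorem [T, Theorem 1.1].

**Theorem A.** *For every morphism $f:X\to X$, we have $\chi(f)=\lambda(f)$.*

**Theorem B.** *Assume that every numerically trivial $d$-cycle with rational coefficients on $X\times X$ is homologically trivial. Then $\chi(f)=\lambda(f)<\infty$ for every dominant correspondence $f$.*

### 1.2. Previous proofs

Esnault and Srinivas [ES] proved Theorem A for automorphisms of surfaces. Truong proved it for dominant morphisms in every dimension, using a suggestion of O'Sullivan. Shuddhodan [S2] treated all morphisms and showed that the spectral radius is attained on the $f^*$-stable algebra generated by an ample class. The strongest result I know is due to Xie [X], whose proof includes a simplification by Zheng: $\chi_{2k}(f)=\lambda_k(f)$ for each $k$ when $f$ is surjective. That refinement is not reproved here.

The three proofs in arbitrary dimension all specialize to a finite field and use Deligne's theorem. All three also need the estimate
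$$|V\cdot W|\le C_V\deg W\qquad(V\text{ fixed},\ W\text{ effective})\tag{$*$}$$
on $X\times X$, where $V$ and $W$ need not meet properly.

| Proof | Separation of cohomological degrees | Bound on traces |
|---|---|---|
| [T], [S2] | algebraic Künneth projectors of Katz–Messing [KM] | $(*)$, from Chow's moving lemma with degree bounds |
| [X] | a Frobenius twist with a unique dominant degree | $(*)$, from the theory of pseudoeffective cones in higher codimension [Da] |
| here | a Vandermonde determinant | Bézout's theorem for a finite set |

Other approaches to $(*)$ appear in [FL] and [SV, Appendix B].

### 1.3. What is new

The statements are known. The contribution consists of two simplifications.

1. **Theorem A is proved without $(*)$.** The only Lefschetz numbers that occur are cardinalities of finite sets. The proof (§§2–3) uses no moving lemma, cones of cycles, Künneth projectors or results on dynamical degrees. Deligne's theorem remains an input, as in the earlier proofs.
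2. **For Theorem B, $(*)$ is proved in one paragraph**, from two consecutive syzygies of $\mathcal O_V$. The decomposition of cohomology into algebraic and transcendental parts used in [T] is also avoided.

Several ideas are borrowed. Shuddhodan [S1] counted fixed points of Frobenius twists of $f$. He used the nonnegativity of the counts to show that $\chi(f)$ is attained in even degree, whereas we bound the counts from above. Bounding periodic points by Bézout's theorem goes back to Artin and Mazur [AM]. The use of a commuting Frobenius to prevent cancellation, as in Lemma 2, appears in [H], [S1] and [X]. Expressing a cycle through a Chern class of a syzygy bundle is a device of Kleiman [K2], and Fulger and Lehmann [FL] also approach $(*)$ through globally generated bundles.

## 2. Preliminaries

For a degree-preserving operator $T$ on $H(X)$, write $\rho(T)$ for its spectral radius and
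$$\operatorname{str}T=\sum_i(-1)^i\operatorname{Tr}(T|_{H^i(X)}).$$
Besides the cycle class map and smooth and proper base change [M, VI.4.2], we use two results on étale cohomology.

**Lefschetz formula** [M, VI.12.3]. If the graph of a morphism $g:X\to X$ meets the diagonal transversally, then $\operatorname{str}g^*=\#\operatorname{Fix}(g)$.

**Deligne's theorem** [De, Théorème 1.6]. If $K=\overline{\mathbb F}_q$ and $X$ is defined over $\mathbb F_q$, with Frobenius endomorphism $F$, then the eigenvalues of $F^*$ on $H^i(X)$ have absolute value $q^{i/2}$.

Let $h$ be the hyperplane class of $X$. Degrees on products are taken in the Segre embedding, so a $d$-cycle $\Gamma$ on $X\times X$ has degree
$$\deg\Gamma=\Gamma\cdot(\mathrm{pr}_1^*h+\mathrm{pr}_2^*h)^d=\sum_{k=0}^d\binom dk\,\Gamma^*(h^k)\cdot h^{d-k}.\tag{1}$$
Following Gromov, consider the growth rate of the graphs,
$$\delta(f)=\limsup_n(\deg\Gamma_{f^n})^{1/n}.$$
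For both morphisms and correspondences,
$$\delta(f)\le\lambda(f)\le\chi(f).\tag{2}$$
The first inequality holds because (1) is a fixed linear form in the operator $\Gamma^*|_{N(X)}$. For the second, take dual bases $(u_a)$, $(v_b)$ of $N(X)$ represented by rational cycles. The matrix entries $\Gamma^*u_a\cdot v_b$ can be computed in cohomology, so they are fixed linear forms in $\Gamma^*|_{H(X)}$.

The equality in each theorem therefore reduces to $\chi(f)\le\delta(f)$.

## 3. Proof of Theorem A

**Lemma 1.** *If a morphism $g:X\to X$ has zero differential, then $0\le\operatorname{str}g^*\le\deg\Gamma_g$.*

*Proof.* At a fixed point, the tangent spaces of the graph and the diagonal are $\{(v,0)\}$ and $\{(v,v)\}$. These are transverse. Hence $\operatorname{Fix}(g)$ is finite and $\operatorname{str}g^*=\#\operatorname{Fix}(g)$.

The Segre embedding sends $(x,y)$ to the matrix $(x_iy_j)$, which is symmetric exactly when $x=y$. So $\operatorname{Fix}(g)$ is in bijection with $\Gamma_g\cap\Lambda$, where $\Lambda$ is the linear space of symmetric matrices. Since this set is finite, no positive-dimensional subvariety of $\Gamma_g$ lies in $\Lambda$. Thus $d$ general hyperplanes containing $\Lambda$ cut $\Gamma_g$ in a finite set. That set contains $\Gamma_g\cap\Lambda$, and it has at most $\deg\Gamma_g$ points by Bézout's theorem. ∎

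**Lemma 2.** *Let $K=\overline{\mathbb F}_q$ and let $X$ be defined over $\mathbb F_q$. Let $T$ be a degree-preserving operator on $H(X)$ commuting with $F^*$, and let $r>0$. Suppose that for each fixed $m\ge1$,*
$$\operatorname{str}\big(T^n(F^*)^m\big)=O(r^n)\qquad(n\to\infty).$$
*Then $\rho(T)\le r$.*

*Proof.* Triangularize $F^*$ and $T$ simultaneously on each $H^i(X)$. List the pairs of diagonal entries as $(\alpha_j,\beta_j)$, and put $\varepsilon_j=(-1)^i$ if the pair comes from $H^i(X)$. Then
$$\sum_{n\ge0}\operatorname{str}\big(T^n(F^*)^m\big)\,t^n=\sum_j\frac{\varepsilon_j\alpha_j^m}{1-\beta_jt}.\tag{3}$$
Let $\beta\neq0$ be an eigenvalue of $T$. The coefficient of $1/(1-\beta t)$ on the right is
$$c(m)=\sum_{j:\ \beta_j=\beta}\varepsilon_j\alpha_j^m.$$
By Deligne's theorem, the $\alpha_j$ are nonzero, and equal $\alpha_j$ carry equal signs. So $c(m)$ is a nontrivial linear combination of the $m$-th powers of distinct nonzero numbers. By the Vandermonde determinant, $c(m)\ne0$ for some $m\ge1$.

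For this $m$, the right side of (3) has a pole at $1/\beta$, while the left side converges for $|t|<1/r$. Hence $|\beta|\le r$. ∎

*Proof of Theorem A.* Suppose first that $K=\overline{\mathbb F}_q$, with $X\subset\mathbb P^e$ and $f$ defined over $\mathbb F_q$. Then $f$ commutes with $F$. For $m\ge1$ the map $F^m\circ f^n$ has zero differential, and $F^*h=qh$. Lemma 1 and (1) give
$$0\le\operatorname{str}\big((f^*)^n(F^*)^m\big)\le\sum_{k=0}^d\binom dk q^{mk}\,(f^n)^*(h^k)\cdot h^{d-k}\le q^{md}\deg\Gamma_{f^n}.$$
In the last step the intersection numbers are nonnegative because $h$ and $(f^n)^*h$ are base-point free. Lemma 2 now applies to $T=f^*$ and any $r>\delta(f)$. Thus $\chi(f)\le\delta(f)$.

Now let $K$ be arbitrary. Spread out $X\subset\mathbb P^e$ and $f$ over a finitely generated subring $R\subset K$ containing $1/\ell$. We obtain a smooth projective family $\mathcal X\subset\mathbb P^e_R$ with geometrically irreducible fibres, together with an $R$-endomorphism. A closed point of $\operatorname{Spec}R$ has finite residue field. Let $(X_0,f_0)$ be the geometric fibre at such a point.

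Smooth and proper base change identifies $(H(X),f^*)$ with $(H(X_0),f_0^*)$. The graph of the $n$-th iterate is isomorphic to $\mathcal X$, hence flat over $R$, so $\deg\Gamma_{f^n}=\deg\Gamma_{f_0^n}$ for all $n$. Therefore
$$\chi(f)=\chi(f_0)\le\delta(f_0)=\delta(f).$$
Together with (2), this proves the theorem. ∎

## 4. Proof of Theorem B

This section is independent of §3 and does not use Deligne's theorem.

### 4.1. Two consecutive syzygies

Let $Z$ be a smooth projective variety with hyperplane class $\eta$. We use two textbook facts about Chern classes on $Z$.

* **(C1)** If $V$ is a subvariety of codimension $k\ge1$ and $a\in\mathbb Z$, then the total Chern class of $\mathcal O_V(a)$ is $1+(-1)^{k-1}(k-1)!\,[V]$ plus terms of codimension greater than $k$ [F, Example 15.3.1]. Here $V$ may be singular, since deleting its singular locus from $Z$ does not affect classes of codimension at most $k$.
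* **(C2)** If $G$ is a globally generated vector bundle and $W$ is an effective $k$-dimensional cycle, then $c_k(G)\cdot W\ge0$ [F, Example 12.1.7].

**Lemma 3.** *For every rational cycle $V$ of codimension $k\geq1$ on $Z$, there is a constant $C_V$ such that $|V\cdot W|\le C_V\deg W$ for all effective $k$-dimensional cycles $W$.*

*Proof.* We may assume that $V$ is a subvariety. Put $E_0=\mathcal O_V$. Given $E_j$, choose $a_j$ such that $G_j=E_j(a_j)$ is globally generated, and form an exact sequence
$$0\to E_{j+1}\to\mathcal O_Z(-a_j)^{\oplus n_j}\to E_j\to0.$$
Twist the first $j$ sequences by $\mathcal O_Z(a_j)$. The Whitney formula gives
$$c(G_j)=P_j(\eta)\;c(\mathcal O_V(a_j))^{(-1)^j},$$
where $P_j$ is an integer polynomial with constant term $1$. By (C1), there is an integer $b_j$ such that
$$c_k(G_j)=b_j\eta^k+(-1)^{j+k-1}(k-1)!\,[V].$$
Since $Z$ is smooth, $G_j$ is locally free for $j\ge\dim Z$. For such $j$, (C2) gives
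$$(-1)^{j+k}(k-1)!\;V\cdot W\le b_j\deg W.$$
Taking $j=\dim Z$ and $j=\dim Z+1$ bounds both $V\cdot W$ and $-V\cdot W$. ∎

### 4.2. The equality

Choose rational $d$-cycles $(U_s)$ and $(V_s)$ on $X\times X$ that form dual bases of $N^d(X\times X)$. Every $d$-cycle $\Gamma$ satisfies the numerical equivalence
$$\Gamma\equiv\sum_s(\Gamma\cdot V_s)\,U_s.\tag{4}$$
Under the hypothesis of Theorem B, (4) also holds in cohomology. If $\Gamma$ is effective, Lemma 3 gives
$$\|\Gamma^*|_{H(X)}\|\le\sum_s|\Gamma\cdot V_s|\;\|U_s^*|_{H(X)}\|\le C\deg\Gamma,$$
with $C$ independent of $\Gamma$. Taking $\Gamma=\Gamma_{f^n}$ yields $\chi(f)\le\delta(f)$. By (2), $\chi(f)=\lambda(f)=\delta(f)$.

### 4.3. Finiteness

In [T], the finiteness of $\lambda(f)$ is quoted from [T2]. We include a direct proof.

Recall how dominant correspondences are composed. Let $A,B\subset X\times X$ be $d$-dimensional subvarieties dominating both factors, and consider the scheme
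$$A\times_XB=\{(x,y,y',z)\in A\times B:\ y=y'\}.$$
Let $S$ be the sum, with multiplicities, of the components on which the projection to $y$ is dominant. These components have dimension $d$ and dominate both $A$ and $B$. The composite is $\mathrm{pr}_{14*}S$, and the definition extends bilinearly.

As in Lemma 1, $A\times_XB$ is the intersection of $A\times B$ with a linear space in the Segre embedding. Choose $d$ general hyperplanes containing this space. At the generic point of each component of $S$, the local ring of $A\times B$ is regular of dimension $d$, and the hyperplanes give a system of parameters. Each such component is therefore a proper component of the intersection of $A\times B$ with the hyperplanes. Its intersection multiplicity is at least its multiplicity in $S$.

By Bézout's inequality [F, Theorem 12.3], the proper components, counted with multiplicity, have total degree at most $\deg(A\times B)$. Projection does not increase the degree of an effective cycle, so
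$$\deg(\mathrm{pr}_{14*}S)\le\deg S\le\deg(A\times B)=\binom{2d}{d}\deg A\,\deg B.$$
By bilinearity and induction, $\delta(f)\le\binom{2d}{d}\deg\Gamma_f<\infty$. This completes the proof of Theorem B. ∎

## 5. A complement over $\overline{\mathbb F}_p$

Truong also considers correspondences over $\overline{\mathbb F}_p$ without the hypothesis of Theorem B [T, Theorem 1.2]. The argument there bounds the growth of the spectral radii of $(f^n)^*$, rather than of their norms. That bound (see also [H]) follows from our lemmas. I make no unconditional claim about the norms.

**Proposition.** *If $K=\overline{\mathbb F}_p$, there is a constant $C$ such that $\rho(\Gamma^*|_{H(X)})\le C\deg\Gamma$ for every effective $d$-cycle $\Gamma$ on $X\times X$. Hence every dominant correspondence satisfies*
$$\limsup_n\rho\big((f^n)^*|_{H(X)}\big)^{1/n}\le\lambda(f).$$

*Proof.* The space $N^d(X\times X)$ is a finite-dimensional algebra under the usual intersection-theoretic composition. Give it a submultiplicative norm. By (4) and Lemma 3, $\|\Gamma\|\le C\deg\Gamma$ for all effective $\Gamma$.

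Let $\Gamma\neq0$, and choose $\mathbb F_q$ over which $X$ and $\Gamma$ are defined, so that $\Gamma^*$ commutes with $F^*$. By the Lefschetz formula for correspondences [K1, Proposition 1.3.6], $\operatorname{str}((\Gamma^*)^n(F^*)^m)$ is the intersection number of the $n$-th power of $\Gamma$ in this algebra with the transposed graph of $F^m$. For fixed $m$ it is therefore $O(\|\Gamma\|^n)$. Lemma 2 gives $\rho(\Gamma^*|_{H(X)})\le\|\Gamma\|$. The last assertion follows by taking $\Gamma=\Gamma_{f^n}$ and using (2). ∎
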